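\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=408pt,textheight=658pt]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Mnn}{\mathbb M^{n\times n}_{sym}}
\newcommand{\MD}{\mathbb M^{n\times n}_{D}}
\newcommand{\EE}{\mathrm E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\SSS}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Non associative plasticity in geomaterials]{Existence and non-uniqueness of quasistatic evolutions for non associative plasticity in geomaterials}
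\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Mohr--Coulomb and Drucker--Prager plasticity with a non associative flow rule, without mollification, viscosity, cap, or rescaling of time. For zero dilatancy we prove that a quasistatic evolution exists for every smooth boundary displacement satisfying a necessary condition on the volume. Existence persists for small dilatancy. For Mohr--Coulomb materials it holds for all angles near every confined homogeneous loading. These results follow from an approximation theorem valid for all angles: every smooth process with stress inside the yield cone, positive dissipation, and more dilatancy than prescribed is a limit of exact evolutions with the same boundary displacement and traction. In particular, uniqueness fails strictly below the yield surface, and for Mohr--Coulomb materials we find the exact threshold.
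\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an elasto-plastic body $\Omega\subset\R^n$, slowly loaded through its boundary. For small strains, the \emph{displacement} $u$, the \emph{stress} $\sigma$, and the \emph{plastic strain} $p$ satisfy
\begin{equation}\tag{ev1}\label{ev1}
\EE u=\A(\sigma-\sigma(0))+p,\qquad \diver\sigma=0\qquad\text{in }Q:=\Omega\times(0,T),
\end{equation}
where $\EE u$ is the symmetrized gradient and $\A$ is the inverse of Hooke's tensor $\C$. Two convex functions, the \emph{yield function} $f$ and the \emph{plastic potential} $g$, determine when and how the material flows:
\begin{equation}\tag{ev2}\label{ev2}
f(\sigma)\le0,\qquad \dot p\in\lambda\,\partial g(\sigma)\quad\text{for some }\lambda\ge0\text{ with }\lambda f(\sigma)=0 .
\end{equation}
If $g=f$ the law is \emph{associative}. The problem is then monotone and has a well developed theory \cite{Suq,DDM,BM}.

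For soils and rocks an associative law predicts too large an increase of volume, so the standard models take $g\ne f$. Let $\sigma_1\ge\dots\ge\sigma_n$ be the principal stresses and set
\[
g_\vartheta(\sigma):=(1+\sin\vartheta)\sigma_1-(1-\sin\vartheta)\sigma_n .
\]
The \emph{Mohr--Coulomb} model, with friction angle $\phi$ and \emph{dilatancy angle} $\psi$, is
\begin{equation}\tag{MC}\label{MC}
f=g_\phi,\qquad g=g_\psi,\qquad 0\le\psi<\phi<\pi/2 .
\end{equation}
The \emph{Drucker--Prager} model, with $\sigma_D$ the deviator of $\sigma$, is
\begin{equation}\tag{DP}\label{DP}
f=|\sigma_D|+\alpha\tr\sigma,\qquad g=|\sigma_D|+\beta\tr\sigma,\qquad 0\le\beta<\alpha .
\end{equation}
It also has a dilatancy angle $\psi$, defined in \eqref{beta}, which vanishes with $\beta$. Cohesion translates the cone $K:=\{f\le0\}$ by a multiple of $\Id$. This does not affect \eqref{ev1}, so we measure the stress from the vertex of $K$. A stress-free cohesive body and a confined cohesionless one then both start from $\sigma(0)=-P_0\Id$ with $P_0>0$.

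Existence for these models has been proved only after modifying them. Babadjian, Francfort, and Mora \cite{BFM} add a cap, mollify the stress in the constraint, and rescale time. Francfort and Mora \cite{FM} recover the real time by mollifying in space and time. Mollifications are also used for Cam-Clay plasticity \cite{DDS} and at finite strains \cite{SV}. Marigo and Kazymyrenko \cite{MK} give up non associativity and couple associative plasticity with damage; Crismale \cite{Cri} proved existence of energetic solutions for their model.

Here we treat \eqref{ev1}--\eqref{ev2} as they stand. By a \emph{quasistatic evolution} we mean a solution in which $\sigma$ is bounded, $\dot\sigma\in L^2(Q)$, and $\dot u$, $\EE\dot u$, $\dot p$ are integrable functions (see Section~\ref{sec:2}). Thus there are no jumps in time, the flow rule holds a.e., and the energy balance is satisfied. Our first result appears to be the first existence theorem beyond the elastic range for the unmodified problem with general inhomogeneous loadings.

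\begin{thm}\label{thm:ex}
Assume \eqref{MC} or \eqref{DP}. Let $\Omega$ be smooth, $\C$ isotropic with bulk modulus $\kappa$, $P_0\ge0$, and $w\in C^\infty(\ol Q;\R^n)$ with $w(0)=0$. Set
\[
P(t):=P_0-\frac{\kappa}{|\Omega|}\int_\Omega\diver w(t)\dd x .
\]
There is a quasistatic evolution with $u=w$ on $\partial\Omega$ and $\sigma(0)=-P_0\Id$ in each of the following cases:
\begin{itemize}
\item[(a)] $\psi=0$ and $P\ge0$ on $[0,T]$;
\item[(b)] $P>0$ on $[0,T]$ and $0<\psi<\psi_0$, where $\psi_0>0$ depends on the data;
\item[(c)] the model is \eqref{MC}, $0<\psi<\phi$ is arbitrary, and $w$ lies in a suitable neighbourhood, in $C^1([0,T];C^2(\ol\Omega))$, of a datum $w_0$ which is affine in $x$ and has $P>0$ on $[0,T]$.
\end{itemize}
For $\psi=0$ the condition $P\ge0$ is also necessary. In each case there are infinitely many evolutions if $P>0$ and the purely elastic stress leaves $K$.
\end{thm}

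No smallness of $T$, of the loading ($w_0$ in case (c)), or of the friction is required. The theorem follows from a description of what the equations allow, valid for all angles and all boundary conditions. Let $|\xi|_*$ be the sum of the absolute values of the eigenvalues of $\xi$. A \emph{subsolution} is a solution of \eqref{ev1} which satisfies \eqref{ev2} outside an open set $O\subset Q$, and which in $O$ is smooth and satisfies
\begin{equation}\label{sub}
f(\sigma)<0,\qquad \sigma:\dot p>0,\qquad
\begin{cases}\tr\dot p>\sin\psi\,|\dot p|_*&\text{if }\psi>0,\\ \tr\dot p=0&\text{if }\psi=0.\end{cases}
\end{equation}
For \eqref{MC}, these are the strict forms of inequalities satisfied by every evolution.

\begin{thm}\label{thm:h}
Assume \eqref{MC} or \eqref{DP}. Let $(\bar u,\bar\sigma,\bar p)$ be a subsolution and $\eps>0$. There is a quasistatic evolution $(u,\sigma,p)$ with the same initial stress, with the same displacement and the same traction on $\partial\Omega$ at every time, and with
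\[
\|\dot u-\dot{\bar u}\|_{L^1(Q)}+\|\dot\sigma-\dot{\bar\sigma}\|_{L^2(Q)}\le\eps .
\]
If $O\neq\emptyset$ there are infinitely many such evolutions.
\end{thm}

Radenkovic \cite{Rad} bounded the collapse load of a non associative body by those of the associative bodies with yield functions $g$ and $f$. The next result shows that the smaller of these two cones is the true limit of elastic behaviour.

\begin{thm}\label{thm:thr}
Let $\Omega$ and $w$ be smooth, $w(0)=0$, and let the initial stress be smooth on $\ol\Omega$ and divergence free. Assume that the stress $\sigma^{el}$ of the purely elastic Dirichlet problem satisfies $f(\sigma^{el})<0$ on $\ol Q$.
\begin{itemize}
\item[(i)] If $g(\sigma^{el})\le0$ on $\ol Q$, the elastic solution is the only quasistatic evolution.
\item[(ii)] If $g_\psi(\sigma^{el})>0$ at some point, there are infinitely many quasistatic evolutions.
\end{itemize}
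\end{thm}

The two cases are complementary for \eqref{MC}, and for \eqref{DP} if $n=2$ or $\beta=0$. Part (i) is essentially Radenkovic's argument; the new part is (ii). It implies that a clamped body, uniformly prestressed strictly below yield with $g_\psi(\sigma)>0$, may start to flow at any time. In Section~\ref{sec:tri} we show that the equations determine neither the strength nor the dilatancy measured in a triaxial test. A predictive theory therefore needs a further ingredient, such as those of \cite{BFM,FM,MK}.

The mechanism behind Theorem~\ref{thm:h} is known in mechanics. Non associative flow localises in bands \cite{RR}, and the stress parallel to a band can change so as to lower the apparent strength \cite{Dav,Ver,DD,SdB}. We iterate this mechanism by convex integration, in the spirit of \cite{MS,DLS}. Deducing existence from the solution of a better behaved auxiliary problem is an idea used in \cite{Hol,Zha,Wie} for other equations.

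The specific difficulty here is elasticity. Creating or removing an oscillation of the stress costs a plastic strain of the same order, and in a short time little plastic strain is available. We first concentrate the flow in thin layers, where its rate is so large that this cost is negligible. Inside the layers we make the stress constant, and then switch on a stationary microstructure in which almost all the flow obeys \eqref{ev2} exactly. The remaining flow is again a subsolution, so the procedure can be repeated.

We do not prove existence for large dilatancy together with arbitrary inhomogeneous data; Theorem~\ref{thm:h} reduces that question to finding one subsolution. We do not consider volume forces, and we do not claim that our evolutions are limits of viscous approximations.

\section{Preliminaries}\label{sec:2}

\noindent{\bf Mathematical preliminaries.}
We take $n\ge2$. The symmetric and the trace free symmetric matrices are denoted by $\Mnn$ and $\MD$, with the Euclidean product $\xi:\eta$ and norm $|\xi|$. We write $a\odot b:=\frac12(a\otimes b+b\otimes a)$ and $(\diver F)_i:=\partial_kF_{ik}$, summing over repeated indices. The Lebesgue measure of $U$ is $|U|$.

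The space $LD(\Omega)$ consists of the fields $z\in L^1(\Omega;\R^n)$ with $\EE z\in L^1$. Such fields have a trace. If $\Omega$ is smooth, those with zero trace are limits in $LD(\Omega)$ of fields in $C_c^\infty$ \cite[Chapter II]{Tem}. For them
\begin{equation}\label{ibp}
\int_\Omega\tau:\EE z\dd x=0\qquad\text{whenever }\tau\in L^\infty(\Omega;\Mnn),\ \diver\tau=0 .
\end{equation}

\medskip
\noindent{\bf The reference configuration.}
The set $\Omega$ is bounded, open, connected, and Lipschitz. The tensor $\C$ is constant, symmetric, and positive definite on $\Mnn$. It is isotropic if $\C e=2Ge_D+\kappa(\tr e)\Id$ with $G,\kappa>0$.

\medskip
\noindent{\bf The yield cone and the slip tensors.}
Put $s:=\sin\psi$. The set of \emph{slip tensors} is
\[
\MM:=\{(1+s)\,e\otimes e-(1-s)\,e'\otimes e':\ |e|=|e'|=1,\ e\cdot e'=0\}.
\]
Each $m\in\MM$ has $\tr m=2s$ and $|m|\le|m|_*=2$. Moreover $g_\psi(\sigma)=\max_{m\in\MM}\sigma:m$. For \eqref{DP} we assume throughout that $\beta<(n(n-1))^{-1/2}$, and we define $\psi\in[0,\pi/2)$ by
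\begin{equation}\label{beta}
n\beta=\frac{2s}{\sqrt{2+(2-4/n)s^2}}=\frac{\tr m}{|m_D|},\qquad m\in\MM .
\end{equation}
In both models $\operatorname{int}K=\{f<0\}$ contains $-\Id$, and on $K$ we have $\tr\sigma\le0$ and $g\ge f$. In particular $g\ge0$ on $\partial K$.

Let $V:=\Mnn$ and $\Gamma:=\{D\in V:\tr D>s|D|_*\}$ if $\psi>0$. Let $V:=\Gamma:=\MD$ if $\psi=0$. Then $\Gamma$ is a convex cone, open in $V$, and \eqref{sub} says that $(\sigma,\dot p)$ belongs to
\[
\UU:=\{(\sigma,D)\in\operatorname{int}K\times\Gamma:\ \sigma:D>0\}.
\]
For $m=(1+s)e\otimes e-(1-s)e'\otimes e'\in\MM$ and $0<t<1-s$ we set
\[
m^t:=m+t\,e'\otimes e'\quad\text{if }\psi>0,\qquad m^t:=m\quad\text{if }\psi=0 .
\]
Then $m^t\in\Gamma$. Since $m^t$ has exactly one positive and one negative eigenvalue, $m^t=a\odot\nu$ with $a,\nu$ linearly independent.

Non associativity enters the construction only through the following lemma.

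\begin{lemma}\label{le:yield}
For every $m=(1+s)e\otimes e-(1-s)e'\otimes e'\in\MM$ there is $\hat\sigma_m\in\partial K$, with norm $\ell$ independent of $m$, such that
\begin{itemize}
\item[(i)] a positive multiple of $m$ belongs to $\partial g(\hat\sigma_m)$;
\item[(ii)] $g_\psi(\hat\sigma_m)=\hat\sigma_m:m=1$;
\item[(iii)] $f(\hat\sigma_m-t\,e\otimes e)<0$ for small $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the matrices
\[
\sin\phi\,(e\otimes e-e'\otimes e')-\Id\quad\text{for \eqref{MC}},\qquad
\frac{m_D}{|m_D|}-\frac{\Id}{n\alpha}\quad\text{for \eqref{DP}}.
\]
They lie on $\partial K$, and their products with $m$ are $2(\sin\phi-s)>0$ and $|m_D|(1-\beta/\alpha)>0$. We normalise them so that this product is $1$. The largest and the smallest eigenvalues are simple, with eigenvectors $e$ and $e'$. This gives (ii), and also (i) and (iii) for \eqref{MC}. For \eqref{DP}, $\nabla g(\hat\sigma_m)=m/|m_D|$ by \eqref{beta}, and $\nabla f(\hat\sigma_m):e\otimes e>\alpha>0$.
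\end{proof}

\begin{lemma}\label{le:dec}
If $(\sigma,D)\in\UU$, then $D=\sum_{i=1}^N\gamma_im_i$ with $\gamma_i>0$ and $m_i\in\MM$, where
\[
\gamma:=\sum_i\gamma_i\le C(n,\psi)|D|,\qquad \sigma:m_i=\frac{\sigma:D}{\gamma}\quad\text{for every }i .
\]
\end{lemma}

\begin{proof}
Write $D=(1+s)X-(1-s)Y$ with $X=(D^++t\Id)/(1+s)$ and $Y=(D^-+t\Id)/(1-s)$, where $D^\pm$ are the positive and negative parts of $D$. Since $D\in\Gamma$, we can choose $t\ge0$ so that $\tr X=\tr Y=:\gamma$, with $t=0$ if $\psi=0$. Then $\gamma=\tr D/(2s)$ if $\psi>0$, and $\gamma=|D|_*/2$ if $\psi=0$.

We use a standard rank reduction (cf.\ \cite{Pat}). The extreme points of the compact convex set $\{Z\ge0:\tr Z=1,\ \sigma:Z=c\}$ have rank one. Indeed, if $Z$ has rank at least two, the symmetric matrices supported in its range form a space of dimension at least three. This space contains some $H\ne0$ with $\tr H=\sigma:H=0$, and small multiples of $\pm H$ can be added to $Z$.

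Applying this to $X/\gamma$ and $Y/\gamma$, we write $D/\gamma$ as a convex combination of matrices $b=(1+s)e\otimes e-(1-s)e'\otimes e'$ with $\sigma:b=\sigma:D/\gamma$. Here the unit vectors $e,e'$ need not be orthogonal. Let $\Pi$ be a plane containing them. The symmetric matrices supported in $\Pi$ with trace $2s$ and $|\cdot|_*\le2$ form a two-dimensional disc. It contains $b$, and its boundary lies in $\MM$. We split $b$ along a chord on which the product with $\sigma$ is constant.
\end{proof}

\medskip
\noindent{\bf Evolutions and subsolutions.}
A \emph{process} is a triple
\[
u\in W^{1,1}(0,T;LD(\Omega)),\quad \sigma\in H^1(0,T;L^2(\Omega;\Mnn))\cap L^\infty,\quad p\in W^{1,1}(0,T;L^1(\Omega;\Mnn))
\]
with $u(0)=0$ and $p(0)=0$, satisfying \eqref{ev1}. It is a \emph{quasistatic evolution} if \eqref{ev2} holds a.e.\ in $Q$. It is a \emph{subsolution} with \emph{strict set} $O$ if $O\subset Q$ is open, $(\dot u,\sigma,\dot p)$ is $C^\infty$ in $O$ with $(\sigma,\dot p)\in\UU$ there, and \eqref{ev2} holds a.e.\ in $Q\setminus O$.

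If $\Omega$ is smooth and $u=w$ on $\partial\Omega$, then \eqref{ibp} gives the energy balance
\begin{equation}\tag{EB}
\frac12\int_\Omega\A\sigma:\sigma\dd x\,\Big|_0^t+\int_0^t\!\!\int_\Omega\sigma:\dot p\dd x\dd t'=\int_0^t\!\!\int_\Omega\sigma:\EE\dot w\dd x\dd t' .
\end{equation}

\section{The building blocks}

We perturb processes by means of two potentials. The first is a fourth order tensor field $\Phi$ with $\Phi_{ikjl}=-\Phi_{kijl}=\Phi_{jlik}$. The second is a matrix field $F$, always taken skew-symmetric if $\psi=0$. Set
\[
(\SSS\Phi)_{ij}:=\partial_k\partial_l\Phi_{ikjl},\qquad (\ZZ\Phi)_k:=(\A\Id)_{ij}\,\partial_l\Phi_{ikjl}.
\]
Then $\SSS\Phi$ is symmetric and divergence free, and $\diver\ZZ\Phi=\tr\A\SSS\Phi$. For $X,Y\in\Mnn$, the tensor
\[
(X\wedge Y)_{ikjl}:=X_{ij}Y_{kl}-X_{kj}Y_{il}-X_{il}Y_{kj}+X_{kl}Y_{ij}
\]
has the symmetries required of $\Phi$.

Let $\Phi$, $F$ have compact support in $Q$, and let $\Phi$, $\dot\Phi$, $F$ have bounded second space derivatives. The \emph{variation} generated by $(\Phi,F)$ is
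\begin{equation}\label{var}
\delta v:=\ZZ\dot\Phi+\diver F,\qquad \delta\sigma:=\SSS\Phi,\qquad \delta D:=\EE\,\delta v-\A\,\delta\dot\sigma .
\end{equation}
Adding it to $(\dot u,\sigma,\dot p)$ gives a new process with the same initial stress, boundary displacement, and boundary traction. Moreover,
\begin{equation}\label{mean}
\delta D\in V,\qquad \int_\Omega\delta D\dd x=0\quad\text{for a.e.\ }t .
\end{equation}
The potential $F$ may be discontinuous in time.

We begin with the usual construction of laminates. A \emph{wave direction} is a pair $\xi=(X,b\odot\nu)\in\Mnn\times V$ with $|\nu|=1$ and $X\nu=0$.

\begin{lemma}\label{le:lam}
Let $\xi=(X,b\odot\nu)$ be a wave direction, $\theta,\delta\in(0,1)$, and $U\subset\R^n$ bounded and open. There are potentials $\Phi,F\in C_c^\infty(U)$ and finite unions $U^\pm\subset U$ of disjoint closed balls with the following properties.
\begin{itemize}
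\item[(i)] The field $(\SSS\Phi,\EE\diver F)$ stays within distance $\delta$ of the segment $[-\theta\xi,(1-\theta)\xi]$. It equals $(1-\theta)\xi$ on $U^+$ and $-\theta\xi$ on $U^-$.
\item[(ii)] $(1-\delta)\theta|U|\le|U^+|\le\theta|U|$ and $|U^-|\ge(1-\delta)(1-\theta)|U|$.
\item[(iii)] $\|\Phi\|_{C^2}+\|F\|_{C^2}\le C(n)|\xi|$, and $\Phi=0$ if $X=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\colon\R\to[-\theta,1-\theta]$ be smooth and $1$-periodic with zero mean. We take it equal to $1-\theta$ and to $-\theta$ on intervals of lengths close to $\theta$ and $1-\theta$, respectively. Let $H$ be periodic with $H''=h$, and let $\chi\in C_c^\infty(U;[0,1])$ equal $1$ on an open set of almost full measure. Put
\[
(\Phi,F):=\chi(x)\,j^{-2}H(jx\cdot\nu)\,\big(X\wedge(\nu\otimes\nu),\ b\otimes\nu-\nu\otimes b+(b\cdot\nu)\nu\otimes\nu\big).
\]
If $\psi=0$, then $b\cdot\nu=0$ and $F$ is skew-symmetric. We have $(\SSS\Phi,\EE\diver F)=\chi\,h(jx\cdot\nu)\,\xi+O(1/j)$, with no error where $\chi$ is locally $1$. It suffices to take $j$ large and to fill the two sets of constancy by balls.
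\end{proof}

The second block cancels a smooth solution of the linear equations on most of a cylinder. If $B$ is a ball or an interval, $cB$ denotes the concentric one dilated by $c$.

\begin{lemma}\label{le:freeze}
Let $0<\rho\le r\le1$ and $\eps\in(0,1)$. Let $B$ be a ball of radius $\rho$ and $I$ an interval of length $2r$, with $\ol{B\times I}\subset Q$. Let $(v,\tau,d)$ be smooth on $\ol{B\times I}$, with
\[
\EE v=\A\dot\tau+d,\qquad \diver\tau=0,\qquad d\in V .
\]
Assume that $|\tau|\le Mr$, and that $\tau$, $d$ and their derivatives up to order four are bounded by $M$. Then there is a variation, vanishing outside $B\times I$ and smooth except at the endpoints of $(1-\eps)I$, such that
\[
(\delta\sigma,\delta D)=-(\tau,d)\ \text{ in }(1-\eps)B\times(1-\eps)I,\qquad
|\delta\sigma|\le CMr,\qquad |\delta\dot\sigma|+|\delta D|\le CM,
\]
with $C=C(n,\A,\eps)$.
\end{lemma}

\begin{proof}
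Let $B$ be centred at $0$. Put $\mathcal E:=x\cdot\nabla$ and $J_kh(x):=\int_0^1\varsigma^{k-1}h(\varsigma x)\dd\varsigma$, so that $(\mathcal E+k)J_kh=h$. Both operators preserve divergence free fields. For a symmetric divergence free $h$, direct differentiation gives
\begin{gather*}
\partial_k\big(h\wedge(x\otimes x)\big)_{ikjl}=x_l(\mathcal E+n)h_{ij}-x_j(\mathcal E+n)h_{il},\\
\SSS\big(h\wedge(x\otimes x)\big)=(\mathcal E+n-1)(\mathcal E+n)h .
\end{gather*}
Hence $\Phi:=\big((J_{n-1}-J_n)\tau\big)\wedge(x\otimes x)$ satisfies $\SSS\Phi=\tau$. For $n=3$ this is the Poincar\'e operator of \cite{CHS}. For $j\le2$ we have
\[
|\nabla^j\Phi|\le CMr\rho^{2-j},\qquad |\nabla^j\dot\Phi|\le CM\rho^{2-j}.
\]

Let $y$ be obtained from $v-\ZZ\dot\Phi$ by subtracting a time dependent infinitesimal rigid motion, so that $y(0,t)=0$ and $\nabla y(0,t)$ is symmetric. Both $\EE y$ and $\nabla\EE y$ are bounded by $CM$. The second derivatives of $y$ are linear combinations of the first derivatives of $\EE y$. Therefore $|\nabla^2y|+|\nabla y|+|y|/\rho\le CM$.

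If $\psi>0$, set $F:=(J_ny)\otimes x$. If $\psi=0$, then $\diver y=\tr d=0$, and we set $F:=(J_{n-1}y)\otimes x-x\otimes(J_{n-1}y)$. In both cases $\diver F=y$ and $|\nabla^jF|\le CM\rho^{2-j}$ for $j\le2$.

Choose $\chi\in C_c^\infty(B)$ and $\zeta\in C_c^\infty(I)$ equal to $1$ on $(1-\eps)B$ and $(1-\eps)I$, with $|\nabla^j\chi|\le C\rho^{-j}$ and $|\dot\zeta|\le C/r$. The variation generated by $(-\zeta\chi\Phi,\,-1_{(1-\eps)I}\,\chi F)$ has the stated properties.
\end{proof}

The third block is a stationary microstructure which moves almost all the flow to the yield surface. To keep the stress bounded we work in the open convex set
\[
K_R:=\{\sigma:\ f(\sigma)<0,\ g_\psi(\sigma)<R,\ |\sigma|<\ell R\}.
\]
Let $\sigma_0\in K_R$ and $m\in\MM$ satisfy $c_0:=\sigma_0:m>0$. Notice that $c_0<R$. We define the open convex sets
\begin{equation}\label{SC}
\Sigma_m:=\{\sigma\in K_R:\sigma:m>c_0/2\},\qquad \CC_m:=\{D\in\Gamma: D:m>(1-\delta_0)|D||m|\},
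\end{equation}
with $\delta_0>0$ so small that
\begin{equation}\label{SC2}
\Sigma_m\times\CC_m\subset\UU,\qquad \sigma_0:D>\tfrac14c_0|D|\quad\text{for }D\in\CC_m .
\end{equation}

\begin{lemma}\label{le:cell}
Let $\sigma_0$, $m$ be as above, $B$ the unit ball, and $\eps\in(0,1)$. For every sufficiently small $\eta>0$ there are constants $c,\Theta,C>0$, a compact set $S\subset B$, and potentials $\Phi_k,F_k$, $k\ge0$, which are smooth and supported in a fixed compact subset of $B$, such that:
\begin{itemize}
\item[(i)] $\|\Phi_k\|_{C^2}+\|F_k\|_{C^2}\le C2^{-k}$, and the family of their supports is locally finite in $B\setminus S$;
\item[(ii)] every partial sum of $(\sigma_0,m^\eta)+\sum_k(\SSS\Phi_k,\EE\diver F_k)$ takes values in $\Sigma_m\times\CC_m$;
\item[(iii)] the sum of the series equals $(c\hat\sigma_m,\Theta m)$ on $S$, and $\Theta|S|\ge(1-\eps)|B|$.
\end{itemize}
\end{lemma}

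\begin{proof}
Let $e,e'$ be the vectors associated with $m$. Define $c=c(\eta)$ and $\sigma(t)$ by
\[
\sigma(t):=c\hat\sigma_m-t\,e\otimes e,\qquad \sigma(\eta):m^\eta=\sigma_0:m^\eta .
\]
Then $c\to c_0$ as $\eta\to0$. By Lemma~\ref{le:yield}, for small $\eta$ we have
\begin{equation}\label{segm}
(\sigma(t),m^t)\in\Sigma_m\times\CC_m\qquad\text{for }0<t\le\sqrt\eta .
\end{equation}

\smallskip
\noindent\textit{Step 1: Moving the stress close to the yield surface.}
Write $m^\eta=a\odot\nu$ and $W:=\sigma(\eta)-\sigma_0$, so that $W\nu\cdot a=0$. In a basis starting with $\nu,a$, the bilinear form $W$ has zero $(1,2)$ entry. Separating its first row and column from the rest, we get $W=X+X'$ with $X,X'$ symmetric and $X\nu=X'a=0$.

The segment $[\sigma_0,\sigma(\eta)]$ is a compact subset of the open set $\Sigma_m$. Adding small multiples of $X$ and $X'$ in turn, we find a chain $\tau_0=\sigma_0,\tau_1,\dots,\tau_J=\sigma(\eta)$ in $\Sigma_m$ whose increments annihilate either $\nu$ or $a$.

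Suppose that the state equals $(\tau_{i-1},\Theta_{i-1}m^\eta)$ on an open set $U$. Initially $U=B$ and $\Theta_0=1$. Apply Lemma~\ref{le:lam} in $U$ with the wave direction
\[
\xi=\Big(\frac{\tau_i-\tau_{i-1}}{1-\theta},\ \frac{1-\theta}{\theta}\,\Theta_{i-1}m^\eta\Big).
\]
The endpoints of the resulting segment of states are
\[
\Big(\tau_{i-1}-\frac{\theta}{1-\theta}(\tau_i-\tau_{i-1}),\ \theta\Theta_{i-1}m^\eta\Big)\quad\text{and}\quad(\tau_i,\Theta_im^\eta),
\]
where $\Theta_i:=\big(1+(1-\theta)^2/\theta\big)\Theta_{i-1}$. For small $\theta$ both lie in $\Sigma_m\times\CC_m$. For small $\delta$ so does the perturbed state. Moreover $\Theta_i|U^+|\ge(1-\delta)(1-\theta)^2\Theta_{i-1}|U|$. We continue in the interior of $U^+$.

Let $(\Phi_0,F_0)$ be the sum of the potentials used in the $J$ steps, and $\Theta:=\Theta_J$. The state now equals $(\sigma(\eta),\Theta m^\eta)$ on a finite union $S_0$ of closed balls. If $\theta$ and $\delta$ are small, $\Theta|S_0|\ge(1-\eps/2)|B|$.

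\smallskip
\noindent\textit{Step 2: Reaching the yield surface.}
The map $z(t):=(\sigma(t),\Theta m^t)$ is affine, and its derivative is a wave direction with normal $e'$. Put $t_k:=4^{-k}\eta$ and $t_k':=2^{-k}\sqrt\eta$. Then
\[
t_k=(1-\theta_k)t_{k+1}+\theta_kt_k'\qquad\text{with }0<\theta_k\le2^{-k}\sqrt\eta .
\]
Suppose that the state equals $z(t_k)$ on $S_k$. Apply Lemma~\ref{le:lam} in the interior of $S_k$, with $\xi=z(t_k')-z(t_{k+1})$ and $\theta=\theta_k$. We choose $\delta\le2^{-k}\sqrt\eta$ so small that the state remains in $\Sigma_m\times\CC_m$, which is possible by \eqref{segm}. This defines $(\Phi_{k+1},F_{k+1})$, and the new state equals $z(t_{k+1})$ on $S_{k+1}:=U^-$.

Set $S:=\bigcap_kS_k$. Since $|\xi|\le C2^{-k}$ at step $k$, properties (i) and (ii) hold. On $S$ the states converge to $(c\hat\sigma_m,\Theta m)$. Finally $|S|\ge(1-4\sqrt\eta)|S_0|$, which gives (iii) for small $\eta$.
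\end{proof}

\section{Passage from subsolutions to evolutions}

\subsection{The local construction}
The next proposition makes almost all the flow in a small cylinder exact.

\begin{prop}\label{prop:loc}
There is $C_0=C_0(n,\psi)$ with the following property. Let $(u,\sigma,p)$ be a subsolution with $\sigma\in K_R$ on its strict set $O$. Let $(x_0,t_0)\in O$ and $\eps\in(0,1/4)$. For every sufficiently small $r>0$ there is a variation, vanishing outside $Z:=B_r(x_0)\times(t_0-r,t_0+r)$, such that the modified process $(u',\sigma',p')$ is a subsolution. Its strict set $O'\subset O$ agrees with $O$ outside $\ol Z$, we have $\sigma'\in K_R$ on $O'$ and $\sigma'\in\ol{K_R}$ on $Z$, and
\begin{equation}\label{loc}
\int_Z|\dot p'|\le C_0\int_Z|\dot p|,\qquad \int_{Z\cap O'}|\dot p'|\le C_0\,\eps\int_Z|\dot p|,\qquad \int_Z\big(|\delta\dot\sigma|^2+|\delta v|\big)\le\eps|Z| .
\end{equation}
\end{prop}

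\begin{proof}
Write $D:=\dot p$ and $I:=(t_0-r,t_0+r)$, and let $(\sigma_0,D_0)$ be the value of $(\sigma,D)$ at $(x_0,t_0)$. We shall choose $\eta$ first, then $r$, and last a volume fraction $\theta$.

\smallskip
\noindent\textit{Step 1: Choice of the slip tensors.}
By Lemma~\ref{le:dec}, $D_0=\sum_{i=1}^N\gamma_im_i$ with $\sigma_0:m_i=c_0>0$ for all $i$, and $|D_0|/2\le\gamma:=\sum_i\gamma_i\le C|D_0|$. Set
\[
\Sigma_0:=\{\sigma\in K_R:|\sigma-\sigma_0|<c_0/4\},\qquad \CC_0:=\{D\in\Gamma:\sigma_0:D>c_0|D|/4\}.
\]
Then $\Sigma_0\times\CC_0\subset\UU$. The open convex cone $\CC_0$ contains $D_0$ and, by \eqref{SC2}, all the cones $\CC_{m_i}$.

Fix $\eta$ so small that Lemma~\ref{le:cell} applies to every $m_i$ and that, with $b_i:=m_i^\eta$ and $\gamma_i':=(1-\eps)\gamma_i$,
\[
D_*:=D_0-\sum_i\gamma_i'b_i\in\CC_0 .
\]
This is possible because $D_*\to\eps D_0$ as $\eta\to0$. Fix the corresponding microstructures, with constants $\Theta_i$ and sets $S_i$. Let $\delta_*>0$ be such that $\CC_0$ contains the closed ball of $V$ with centre $D_*$ and radius $2\delta_*$. We take $r$ so small that $\ol Z\subset O$ and, on $Z$,
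\begin{equation}\label{osc}
\sigma\in\Sigma_0,\qquad |D-D_0|\le\min\{\delta_*,|D_0|/2\},\qquad \sigma_0:D\le(1+\eps)c_0\gamma .
\end{equation}

\smallskip
\noindent\textit{Step 2: Concentration of the flow.}
Put $\Lambda_i:=\gamma_i'/\theta$. We apply Lemma~\ref{le:lam} successively for $i=1,\dots,N$, with $\xi=(0,\Lambda_ib_i)$ and $\delta\le\delta_*$. The first application is in $B_r(x_0)$, and each later one is in the interior of the preceding set $U^-$. Let $U_i$ be the $i$-th set $U^+$. If $\theta$ and $\delta$ are small,
\begin{equation}\label{Ui}
(1-\eps)\theta|B_r|\le|U_i|\le\theta|B_r| .
\end{equation}
Let $F$ be the sum of the potentials. We add the variation generated by $(0,1_IF)$. The stress is unchanged.

At every point of $Z$ the new plastic rate lies within $2\delta_*$ of $D_*+\sum_it_ib_i$ for some $t_i\ge0$. Hence it belongs to $\CC_0$. On $U_i\times I$ it equals
\[
\Lambda_ib_i+d_i,\qquad d_i:=D-D_0+D_*+\sum_{l>i}\gamma_l'b_l .
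\]

\smallskip
\noindent\textit{Step 3: Making the state constant in the layers.}
Let $B$ be one of the balls forming $U_i$. Apply Lemma~\ref{le:freeze} in $B\times I$, with $\tau=\sigma-\sigma_0$, $d=d_i$, and $v$ equal to the current velocity minus $\Lambda_ib_ix$. The constant $M$ can be taken independent of $r$, $\theta$, and $B$, since $\sigma$ and $D$ are smooth near $(x_0,t_0)$.

In $B\times I$ the new stress is $\sigma_0+O(r)$ and the new plastic rate is $\Lambda_ib_i+O(1)$, uniformly in $\theta$. So the state lies in $\Sigma_0\times\CC_0$ if $r$, and then $\theta$, are small. With $B':=(1-\eps)B$ and $I':=(1-\eps)I$, the state equals $(\sigma_0,\Lambda_ib_i)$ in $B'\times I'$.

\smallskip
\noindent\textit{Step 4: Switching on the microstructure.}
Transfer the potentials of Lemma~\ref{le:cell} for $m_i$ to $B'$, by the translation and scaling that preserve second derivatives. We still call them $\Phi_k,F_k$, and we call $S'$ the image of $S_i$. Let
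\[
I_k:=(1-2\eps+2^{-k}\eps)I,\qquad I'':=\bigcap_kI_k=\ol{(1-2\eps)I},
\]
so that $I_0=I'$. Choose $\zeta_k\in C_c^\infty(I_k;[0,1])$ equal to $1$ on $I_{k+1}$, with $|\dot\zeta_k|\le C2^k/(\eps r)$. We add the variation generated by
\[
\Phi:=\sum_k\zeta_k\Phi_k,\qquad F:=\Lambda_i1_{I''}\sum_kF_k .
\]

For $t\in I_k\setminus I_{k+1}$ we have $F=0$ and $\dot\Phi=\dot\zeta_k\Phi_k$. By Lemma~\ref{le:cell}(i), $|\nabla^2\dot\Phi|$ is bounded independently of $k$, $\theta$, and $B$. The stress is a convex combination of two consecutive partial sums in Lemma~\ref{le:cell}(ii), so it lies in $\Sigma_{m_i}$. The plastic rate is $\Lambda_ib_i+O(1)$, so it lies in $\CC_{m_i}$ for small $\theta$. At these times the sum defining $\Phi$ is locally finite.

For $t\in I''$ we have $\dot\Phi=0$. In $(B'\setminus S')\times I''$ the sums are locally finite and the state lies in $\Sigma_{m_i}\times\CC_{m_i}$. In $S'\times I''$ the state is $(c\hat\sigma_{m_i},\Lambda_i\Theta_im_i)$, which satisfies \eqref{ev2} by Lemma~\ref{le:yield}.

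We carry out Steps 3 and 4 in each of the finitely many balls. Let $Y$ be the union of the compact sets $S'\times I''$. Let $O'$ be obtained from $O$ by removing $Y$ and the null sets $\ol{B_r(x_0)}\times\{t\}$, for $t$ an endpoint of $I$, $I'$, or $I''$. The modified process is a subsolution with strict set $O'$, and its stress has the stated bounds.

\smallskip
\noindent\textit{Step 5: The estimates.}
The final plastic rate $D'$ takes values in $\ol{\CC_0}$ a.e.\ in $Z$. By \eqref{mean} and \eqref{osc},
\[
\frac{c_0}4\int_Z|D'|\le\int_Z\sigma_0:D'=\int_Z\sigma_0:D\le(1+\eps)c_0\gamma|Z| .
\]
By \eqref{Ui} and Lemma~\ref{le:cell}(iii),
\[
\int_Y\sigma_0:D'=c_0\sum_i\Lambda_i\Theta_i\frac{|S_i|}{|B_1|}(1-\eps)^n|U_i|\,(1-2\eps)|I|\ge\big(1-(n+5)\eps\big)c_0\gamma|Z| .
\]
Subtracting, we get $\int_{Z\setminus Y}|D'|\le4(n+6)\eps\gamma|Z|$. Since $\gamma|Z|\le C|D_0||Z|\le2C\int_Z|D|$, the first two inequalities in \eqref{loc} follow.

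The total variation $\delta\sigma$ is supported in $\bigcup_iU_i\times I$, whose measure is at most $N\theta|Z|$. Moreover $\delta\dot\sigma$ is bounded independently of $\theta$. Hence $\int_Z|\delta\dot\sigma|^2\le\eps|Z|/2$ for small $\theta$. Finally, integrating $\partial_j\delta v_j$ along the $j$-th direction for each $j$, we obtain
\[
\int_Z|\delta v|\le Cr\int_Z|\EE\,\delta v|\le Cr(|D_0|+1)|Z| ,
\]
with $C$ independent of $r$ and $\theta$. This is at most $\eps|Z|/2$ for small $r$.
\end{proof}

\subsection{Iteration and passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Since $\bar\sigma$ is bounded, there is $R$ with $\bar\sigma\in K_R$ on $O$. We construct subsolutions $(u_k,\sigma_k,p_k)$ with decreasing strict sets $O_k$ and $\sigma_k\in K_R$ on $O_k$, starting from the given one for $k=0$.

The cylinders of Proposition~\ref{prop:loc} are balls for a norm on $\R^{n+1}$, and every sufficiently small radius is allowed. By Vitali's theorem, finitely many of them with disjoint closures cover $O_k$ up to a set on which $|\dot p_k|$ has arbitrarily small integral. We apply the proposition in each of them, with a sufficiently small parameter. This gives $(u_{k+1},\sigma_{k+1},p_{k+1})$ with
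\begin{gather*}
\int_{O_{k+1}}|\dot p_{k+1}|\le2^{-k},\qquad \|\dot p_{k+1}-\dot p_k\|_{L^1(Q)}\le(C_0+1)\int_{O_k}|\dot p_k|,\\
\|\dot u_{k+1}-\dot u_k\|_{L^1(Q)}+\|\dot\sigma_{k+1}-\dot\sigma_k\|_{L^2(Q)}\le2^{-k-1}\eps .
\end{gather*}
The triple $(\dot u_k,\sigma_k,\dot p_k)$ is not modified outside $O_k$, and $\sigma_k\in\ol{K_R}$ on $O$.

Thus $\dot p_k$ converges in $L^1(Q)$, and $\sigma_k$ converges in $H^1(0,T;L^2)$ and is uniformly bounded. By \eqref{ev1}, $\dot u_k$ converges in $L^1(0,T;LD(\Omega))$. The limit $(u,\sigma,p)$ is a process satisfying the stated estimate. It has the same initial stress and boundary displacement as the subsolution. It has the same traction, because the identity $\int_\Omega(\sigma_k(t)-\bar\sigma(t)):\EE\varphi\dd x=0$ for all $\varphi\in H^1(\Omega;\R^n)$ passes to the limit.

At a.e.\ point outside $\bigcap_kO_k$ the sequence $(\sigma_k,\dot p_k)$ is eventually constant and satisfies \eqref{ev2}. On $\bigcap_kO_k$ we have $\dot p=0$ and $\sigma\in K$ a.e., so \eqref{ev2} holds with $\lambda=0$. Hence the limit is a quasistatic evolution.

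If $O\ne\emptyset$, the subsolution is not an evolution, since $f(\bar\sigma)<0$ and $\dot{\bar p}\ne0$ in $O$. By \eqref{ev1}, every evolution therefore has positive distance from it in the norm of the statement. Letting $\eps\to0$ produces infinitely many evolutions.
\end{proof}

\section{Existence and non-uniqueness of evolutions}

In the first three subsections $\Omega$ is smooth. For $d\in L^2(\Omega;\Mnn)$ let
\[
\TT d:=\C(d+\EE z),\qquad\text{where }z\in H_0^1(\Omega;\R^n)\text{ is determined by }\diver\TT d=0 .
\]
By elliptic regularity \cite{ADN,GM}, the maps $d\mapsto\nabla z$ and $\TT$ are bounded on $H^k(\Omega)$ and on $C^{k,1/2}(\ol\Omega)$ for every $k\ge0$. Given a plastic rate $D$, the formulas
\begin{equation}\label{ode}
\dot\sigma=\TT(\EE\dot w-D),\qquad \dot p=D,\qquad \dot u=\dot w+z
\end{equation}
define a solution of \eqref{ev1} with $u=w$ on $\partial\Omega$.

In the setting of Theorem~\ref{thm:ex} we have $\int_\Omega\tr\TT d=n\kappa\int_\Omega\tr d$. Integrating the trace of \eqref{ev1}, we see that every process with the given data satisfies
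\begin{equation}\label{trace}
\int_\Omega\tr\sigma(t)\dd x=-n|\Omega|P(t)-n\kappa\int_\Omega\tr p(t)\dd x .
\end{equation}

\subsection{Zero dilatancy}\label{sec:zero}
If $\psi=0$, every evolution has $\tr p=0$ and $\tr\sigma\le0$. So \eqref{trace} shows that $P\ge0$ is necessary. For the converse we use a Maxwell fluid as a subsolution. Let
\[
X_k:=\Big\{\tau\in H^k(\Omega;\Mnn):\ \diver\tau=0,\ \int_\Omega\tr\tau\dd x=0\Big\},\qquad L\tau:=\TT\tau_D .
\]
Then $L$ is a bounded operator on $X_k$.

\begin{lemma}\label{le:spec}
For every $k\ge1$, $L$ is invertible on $X_k$, and $\|\mathrm e^{-tL}\|\le C_k\mathrm e^{-c_kt}$ for $t\ge0$, with $c_k>0$.
\end{lemma}

\begin{proof}
The spectrum of $L$ is compact. So it suffices to invert $\omega+L$ on the complexification of $X_k$ whenever $\operatorname{Re}\omega\ge0$. The equation $(\omega+L)\tau=h$ is equivalent to
\begin{equation}\label{res}
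\omega\A\tau+\tau_D=\A h+\EE z,\qquad \diver\tau=0,\qquad z\in H_0^1 .
\end{equation}

Let $\omega\ne0$. The map $\tau\mapsto\omega\A\tau+\tau_D$ multiplies deviatoric matrices by $1+\omega/(2G)$ and multiples of $\Id$ by $\omega/(n\kappa)$. The arguments of both numbers lie between $0$ and $\arg\omega$. Hence its inverse $\C_\omega$ has positive definite real part after multiplication by $\mathrm e^{\mathrm i\arg\omega/2}$. By the Lax--Milgram lemma, Korn's inequality, and elliptic regularity, the system $\diver\C_\omega(\A h+\EE z)=0$ has a unique solution $z\in H_0^1$, and $z\in H^{k+1}$. Integrating the trace of \eqref{res} gives $\tau\in X_k$.

Let $\omega=0$. Then $\tau=\A h+\EE z+\pi\Id$, and \eqref{res} becomes the Stokes problem
\[
\diver\EE z+\nabla\pi=-\diver\A h,\qquad \diver z=-\tr\A h,\qquad z\in H_0^1 .
\]
Since $\tr\A h$ has zero mean, there is a unique solution with $\int_\Omega\pi=0$, and $(z,\pi)\in H^{k+1}\times H^k$ \cite[Chapter IV]{Gal}.
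\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(a)}]
The field $h:=\TT\EE\dot w+\dot P\,\Id$ is smooth, and $h(t)\in X_k$ for all $k$. Fix $k>n/2$ and a constant $M>2\|\dot P\|_\infty/c_k$. Put $\mu:=M/P$ where $P>0$. On each component $J$ of $\{P>0\}$, with left endpoint $t_1$, define
\[
\tau(t):=\int_{t_1}^t\exp\Big(-L\int_\varsigma^t\mu\Big)h(\varsigma)\dd\varsigma .
\]
By Lemma~\ref{le:spec}, $\tau$ is smooth on $\ol\Omega\times J$ and solves $\dot\tau+\mu L\tau=h$.

Let $y(\varsigma):=\exp(-c_k\int_\varsigma^t\mu)$. Then $(Py)'=(\dot P+c_kM)y\ge\frac12c_kMy$, so that $\int_{t_1}^ty\le2P(t)/(c_kM)$. Therefore
\begin{equation}\label{tau}
\|\tau(t)\|_{L^\infty}\le C\|\tau(t)\|_{H^k}\le C'P(t)/M,
\end{equation}
with $C'$ independent of $M$ and $J$. In particular $\mu\tau$ and $\dot\tau$ are bounded in $H^k$.

Set $\tau:=0$ on $\{P=0\}$. By \eqref{tau}, $\tau$ is Lipschitz from $[0,T]$ into $H^k$, and $\dot\tau=0$ a.e.\ on $\{P=0\}$. Define
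\[
\sigma:=-P\,\Id+\tau,\qquad D:=\begin{cases}\mu\tau_D&\text{if }P(t)>0,\\ (L^{-1}h)_D&\text{if }P(t)=0.\end{cases}
\]
Then $\dot\tau=h-\TT D$ for a.e.\ $t$. So \eqref{ode} holds, and it defines a process with the given data.

Since $-\Id\in\operatorname{int}K$, for large $M$ the bound \eqref{tau} gives $f(\sigma)<0$ wherever $P>0$. On the open set $O:=\{P>0,\ \tau_D\ne0\}\cap Q$ we have $\tr D=0$ and $\sigma:D=\mu|\tau_D|^2>0$. Outside $O$, either $D=0$ and $\sigma\in K$, or $\sigma=0$ and $D\in\MD$. Both alternatives satisfy \eqref{ev2}, because $\partial g(0)$ is a neighbourhood of $0$ in $\MD$. We have found a subsolution, and Theorem~\ref{thm:h} applies.
\end{proof}

\subsection{Positive dilatancy}
We now use a viscous law in which all slip systems with a dilatancy angle $\vartheta>\psi$ take part. Fix a smooth function $\varphi$ with $\varphi=0$ on $(-\infty,0]$, $\varphi>0$ on $(0,\infty)$, and $\varphi(t)=t$ for $t\ge1$. For an orthogonal matrix $U$ let
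\[
m^\vartheta_U:=U\operatorname{diag}(1+\sin\vartheta,0,\dots,0,-1+\sin\vartheta)\,U^T .
\]
Integrating with respect to the Haar measure, we define
\[
\NN_\vartheta(\sigma):=c_n\int_{O(n)}\vartheta\,\varphi\Big(\frac{\sigma:m_U^\vartheta}{\vartheta}\Big)\,m_U^\vartheta\dd U .
\]
These maps are smooth, and Lipschitz uniformly in $\vartheta$. If $g_\vartheta(\sigma)\le0$, then $\NN_\vartheta(\sigma)=0$. If $g_\vartheta(\sigma)>0$ and $0<\psi<\vartheta$, then
\begin{equation}\label{legal}
\NN_\vartheta(\sigma)\in\Gamma,\qquad \sigma:\NN_\vartheta(\sigma)>0 ,
\end{equation}
because $\tr m_U^\vartheta=\sin\vartheta\,|m_U^\vartheta|_*$.

The distribution of $m^0_U$ is invariant under change of sign. Hence, as $\vartheta\to0$, $\NN_\vartheta$ converges locally uniformly to $\sigma\mapsto\frac{c_n}2\int(\sigma:m_U^0)m_U^0\dd U$. This linear map is isotropic, nonnegative, nonzero, and vanishes on $\Id$. We choose $c_n>0$ so that it equals $\sigma\mapsto\sigma_D$.

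\begin{lemma}\label{le:visc}
Let $\NN\colon\Mnn\to\Mnn$ be smooth and Lipschitz with $\NN(0)=0$, and let $\mu\in C^\infty([0,T])$. The problem
\begin{equation}\label{visc}
\dot\sigma=\TT\big(\EE\dot w-\mu\NN(\sigma)\big),\qquad \sigma(0)=-P_0\Id,
\end{equation}
has a unique solution in $C^1([0,T];L^2)$, and this solution is smooth on $\ol Q$. Suppose that $w_j\to w$ in $C^1([0,T];C^2(\ol\Omega))$, and that $\NN_j\to\NN$ locally uniformly with bounded Lipschitz constants. Then the corresponding solutions converge uniformly on $\ol Q$.
\end{lemma}

\begin{proof}
The right-hand side is Lipschitz on $L^2$ and locally Lipschitz on each $C^{k,1/2}(\ol\Omega)$. We have $\|\NN(\sigma)\|_{C^{0,1/2}}\le\operatorname{Lip}(\NN)\|\sigma\|_{C^{0,1/2}}$. So Gronwall's lemma bounds $\sigma$ in $C^{0,1/2}$ on $[0,T]$, uniformly along the sequence in the statement.

For uniformly bounded $\sigma$ the composition estimate $\|\NN(\sigma)\|_{C^{k,1/2}}\le C(1+\|\sigma\|_{C^{k,1/2}})$ holds. Hence the solution exists on $[0,T]$ in every $C^{k,1/2}$. Smoothness in time follows from the equation.

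Finally, Gronwall's lemma gives $\sigma_j\to\sigma$ in $C([0,T];L^2)$. The uniform H\"older bound improves this to uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(b), (c)}]
Suppose that $0<\psi<\vartheta$, $\mu>0$, and that the solution of \eqref{visc} with $\NN=\NN_\vartheta$ takes values in $\operatorname{int}K$. By \eqref{legal}, formulas \eqref{ode} with $D=\mu\NN_\vartheta(\sigma)$ then define a subsolution with strict set $\{g_\vartheta(\sigma)>0\}\cap Q$. By Theorem~\ref{thm:h}, it is enough to find such $\vartheta$ and $\mu$.

In case (b), take $\mu=M/P$ as in Section~\ref{sec:zero}. The solution for $\NN(\sigma)=\sigma_D$ is the one constructed there, and it takes values in a compact subset of $\operatorname{int}K$. By Lemma~\ref{le:visc}, the same is true for $\NN_\vartheta$ with some small $\vartheta>0$. This choice does not depend on $\psi$, so we may take $\psi_0:=\vartheta$.

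In case (c), fix $\vartheta\in(\psi,\phi)$ and let $\mu$ be a constant. We have $\NN_\vartheta=\nabla\Psi$, where $\Psi\ge0$ vanishes exactly on $\{g_\vartheta\le0\}$. For $w=w_0$ the solution of \eqref{visc} does not depend on $x$, and it solves $\A\dot\sigma+\mu\nabla\Psi(\sigma)=\EE\dot w_0$. Multiplying by $\dot\sigma$ and using \eqref{trace}, we obtain
\[
|\sigma(t)|\le C,\qquad \Psi(\sigma(t))\le C/\mu,\qquad \tr\sigma(t)\le-n\min P<0,
\]
with $C$ independent of $\mu$.

If $\sigma\ne0$ and $g_\vartheta(\sigma)\le0$, then $\sigma_1+\sigma_n<0$, and so
\[
f(\sigma)=g_\vartheta(\sigma)+(\sin\phi-\sin\vartheta)(\sigma_1+\sigma_n)<0 .
\]
By compactness, $\sigma(t)\in\operatorname{int}K$ on $[0,T]$ if $\mu$ is large. By Lemma~\ref{le:visc}, this remains true for $w$ close to $w_0$.

It remains to prove the last assertion of Theorem~\ref{thm:ex}. Assume $P>0$. In each of the three cases, if the strict set is empty then $D=0$, so the elastic stress stays in $K$. Otherwise Theorem~\ref{thm:h} gives infinitely many evolutions.
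\end{proof}

\subsection{The threshold for uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:thr}]
(i) Let $(u,\sigma,p)$ be an evolution. At a.e.\ point where $\dot p\ne0$ we have $\sigma\in\partial K$, and hence, by convexity of $g$,
\[
(\sigma-\sigma^{el}):\dot p\ge\lambda\big(g(\sigma)-g(\sigma^{el})\big)\ge0 .
\]
By \eqref{ev1} and \eqref{ibp},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\A(\sigma-\sigma^{el}):(\sigma-\sigma^{el})\dd x=-\int_\Omega(\sigma-\sigma^{el}):\dot p\dd x\le0 .
\]
Thus $\sigma=\sigma^{el}$. Then $f(\sigma)<0$, so $p=0$ and $u$ is the elastic displacement.

(ii) There are $m\in\MM$, a small $\eta>0$, and a nonzero $\chi\in C_c^\infty(Q;[0,1])$ such that $\sigma^{el}:m^\eta>0$ on $\operatorname{supp}\chi$. Insert $D=\eps\chi m^\eta$ in \eqref{ode}. The resulting stress is smooth, and it converges uniformly to $\sigma^{el}$ as $\eps\to0$. For small $\eps$ we obtain a subsolution with strict set $\{\chi>0\}$, and Theorem~\ref{thm:h} applies.
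\end{proof}

\subsection{The triaxial test}\label{sec:tri}
Let $n=3$, assume \eqref{MC} with $\psi>0$, and let $\Omega$ be a cylinder with axis $e_1$. Put $k_\vartheta:=(1+\sin\vartheta)/(1-\sin\vartheta)$. In the classical homogeneous solution, the specimen flows when the ratio of axial to lateral pressure is $k_\phi$. The ratio of total lateral extension rate to axial shortening rate is then $k_\psi$.

\begin{prop}
Let $q>0$, $0<t_1<T$, and $k_\psi<d<k<k_\phi$. There are infinitely many quasistatic evolutions starting from $\sigma(0)=-q\Id$, with lateral pressure $q$ at all times and no tangential traction, such that for $t>t_1$ the pressure on the bases is $kq$ and
\[
\dot u=\operatorname{diag}(-1,d/2,d/2)\,x\qquad\text{on }\partial\Omega .
\]
\end{prop}

\begin{proof}
On $[0,t_1]$ load the specimen elastically along the segment from $-q\Id$ to $\sigma_*:=-q\operatorname{diag}(k,1,1)$. This segment lies in $\operatorname{int}K$, because $k<k_\phi$. For $t>t_1$ set $\sigma=\sigma_*$, $\dot p=\operatorname{diag}(-1,d/2,d/2)$, and $\dot u=\dot p\,x$. Then $\sigma_*:\dot p=q(k-d)>0$, and $\dot p\in\Gamma$ because $d>k_\psi$. This is a subsolution with strict set $\Omega\times(t_1,T)$, and Theorem~\ref{thm:h} concludes the proof.
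\end{proof}

\end{document}
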